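\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The non-characteristic $p$ case for odd primes]{The local structure theorem, the non-characteristic $p$ case for odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Local Structure Theorem of Meierfrankenfeld, Stellmacher and Stroth concerns finite $\mathcal K_p$-groups with a large $p$-subgroup. It leaves one configuration undescribed, in which a certain elementary abelian subgroup $Y_M$ is asymmetric and tall but not characteristic $p$-tall. Parker and Stroth excluded this configuration for $p=2$. We exclude it for every odd prime, so that it never occurs. Our proof needs no $\mathcal K$-group hypothesis and does not use the classification of the finite simple groups.
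\end{abstract}

\maketitle

\section{Introduction}

A finite group $X$ has \emph{characteristic $p$} if $C_X(O_p(X))\le O_p(X)$. In a simple group of Lie type in characteristic $p$ all $p$-local subgroups have this property, and a programme begun by Meierfrankenfeld, Stellmacher and Stroth seeks to recognize such groups from their $p$-local structure. Much of the programme assumes the existence of a large $p$-subgroup. This forces the $p$-local subgroups of $p'$-index to have characteristic $p$, but allows the remaining ones to have components or normal $p'$-subgroups. One outcome of the Local Structure Theorem \cite{MSS} is due entirely to this possibility. The purpose of this paper is to remove it.

Let $G$ be a finite group, $p$ a prime and $S\in\Syl_p(G)$. We call $Q\le S$ \emph{large} if $Q=O_p(N_G(Q))$, $C_G(Q)\le Q$ and $N_G(A)\le N_G(Q)$ whenever $1\ne A\le Z(Q)$. Put
$$\mathcal L_G(S)=\{L\mid S\le L\le G,\ O_p(L)\ne1,\ C_G(O_p(L))\le O_p(L)\}.$$
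For $L\in\mathcal L_G(S)$, let $Y_L$ be the largest elementary abelian normal $p$-subgroup of $L$ with $O_p(L/C_L(Y_L))=1$. The set $\mathfrak M_G(S)$ consists of those $M\in\mathcal L_G(S)$ for which
\begin{itemize}
\item $C_M(Y_M)$ is $p$-closed and $C_M(Y_M)/O_p(M)\le\Phi(M/O_p(M))$; and
\item $M^\dagger=MC_G(Y_M)$ is the only maximal member of $\mathcal L_G(S)$ containing $M$.
\end{itemize}
For such an $M$ we have $O_p(M)\in\Syl_p(C_G(Y_M))$, and $Y_M$ is called
\begin{itemize}
\item \emph{asymmetric} if any two conjugates of $Y_M$ which normalize each other commute;
\item \emph{tall} if $Y_M\not\le O_p(K)\ne1$ for some $K$ with $O_p(M)\le K\le G$; and
\item \emph{characteristic $p$-tall} if such a $K$ can be chosen of characteristic $p$.
\end{itemize}
Finally, $G$ is a \emph{$\mathcal K_p$-group} if the simple sections of its $p$-local subgroups are known simple groups.

Suppose that $G$ is a $\mathcal K_p$-group with a large subgroup $Q\le S$, and that $S$ lies in at least two maximal $p$-local subgroups. For $M\in\mathfrak M_G(S)$ with $M\not\le N_G(Q)$, the Local Structure Theorem determines the action of $\gen{Q^M}$ on $Y_M$, except in the case \cite[Theorem A (10-1)]{MSS}. There one learns only that $Y_M$ is asymmetric and tall but not characteristic $p$-tall. Parker and Stroth \cite{PS} proved that this cannot happen when $p=2$. They use signalizer functors to find a component in the centralizer of an element of $Y_M$, and then go through the known quasisimple groups. As they point out, already the first step breaks down for odd primes. We settle the odd case.

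\begin{mainthm}\label{thm:1}
Let $p$ be an odd prime, $G$ a finite group, $S\in\Syl_p(G)$ and $Q\le S$ a large subgroup of $G$. Suppose that at least two maximal $p$-local subgroups contain $S$. If $M\in\mathfrak M_G(S)$ and $Y_M$ is asymmetric and tall, then $Y_M$ is characteristic $p$-tall.
\end{mainthm}

The theorem of \cite{PS} is the same statement for $p=2$ and $\mathcal K_2$-groups $G$. Together the two results give the following.

\begin{corollary*}
For every prime $p$, case \textup{(10-1)} of \cite[Theorem A]{MSS} does not occur.
\end{corollary*}

There is no $\mathcal K_p$-hypothesis in Theorem~\ref{thm:1}. We use throughout that $p$ is odd, and we do not remove the $\mathcal K_2$-hypothesis from \cite{PS}. The assumption about two maximal $p$-local subgroups is needed, as is shown by $p=3$, $G=\Sym(9)$, $Q=S$ and $M=\Sym(3)\wr\Sym(3)$.

Theorem~\ref{thm:1} is a consequence of a stronger result, in which $Y_M\le O_p(K)$ is required for just two subgroups $K$.

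\begin{mainthm}\label{thm:2}
Let $p$ be an odd prime, $G$ a finite group, $S\in\Syl_p(G)$ and $Q\le S$ a large subgroup of $G$. Let $M\in\mathfrak M_G(S)$ with $M\not\le N_G(Q)$. Suppose that $Y_M$ is asymmetric, that $Y_M\le Q$, and that $Y_M\le O_p(P)$ for some $P\in\mathcal L_G(S)$ with $P\not\le M^\dagger$. Then $M$ is transitive on the non-trivial elements of $Y_M$.
\end{mainthm}

The proof never looks at components. The amalgam method provides two abelian groups which normalize each other, do not commute, and are generated by conjugates of $Y_M$. Using Proposition~\ref{prop:rank1}, we cut each of them down in Section~\ref{sec:setup} to a product of two conjugates. This gives two families of homologies of $Y_M$, linked by a commutator map. We try to build from these a subgroup which acts on $Y_M$ like $\SL_2(q)$ on its natural module. By Proposition~\ref{prop:trans}, such a subgroup makes $M$ transitive or imprimitive of a very special kind. After Section~\ref{sec:kernels} only one imprimitive configuration survives, and it is eliminated in Section~\ref{sec:wreath}.

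Several ideas come from earlier work. Pairs of abelian groups as above are used in \cite[Chapter 5]{MSS} to study asymmetric $Y_M$ which are not tall, and strong dual offenders also belong to the methods of \cite{MSS}. Lemma~\ref{lem:L} is the L-Lemma of \cite{PPS}. Proposition~\ref{prop:rank1} is a relative of the theorem of Hering and Ostrom on groups generated by elations \cite{He,Os}. The argument for Lemma~\ref{lem:d=2} is modelled on pushing up \cite{St}. Wreath product configurations are treated under other hypotheses in \cite{PPS,PS2}.

\section{Preliminary group theoretical results}

From now on $p$ is odd and all groups are finite. Modules are finite dimensional over $\F_p$, maps act on the right, and $V^\#=V\setminus\{0\}$. If all products of three factors from the endomorphisms $\xi,\eta$ vanish, then
\begin{equation}\label{eq:comm}
[1+\xi,1+\eta]=1+\xi\eta-\eta\xi .
\end{equation}

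Let $A$ be a $p$-subgroup of a group $L$. We call $(L,L_0)$ \emph{$A$-minimal} if $L_0$ is the only maximal subgroup of $L$ containing $AO_p(L)$, and $L_0$ is not normal in $L$.

\begin{lemma}\label{lem:min}
Let $(L,L_0)$ be $A$-minimal. Then
\begin{enumerate}
\item every $p$-subgroup of $L$ containing $A$ lies in $L_0$;
\item $L=\gen{A,A^x}O_p(L)$ for all $x\in L\setminus L_0$; and
\item every $p$-element of $\bigcap_{g\in L}L_0^g$ lies in $O_p(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds as $L$ is not a $p$-group. If (ii) fails, then $A^x\le L_0$, so $L_0^x=L_0$ and $x\in L_0$. Let $C$ be the intersection in (iii) and $A\le S_1\in\Syl_p(L)$. Then $L=CN_L(S_1\cap C)$. So $N_L(S_1\cap C)$ contains $S_1$ and is not in $L_0$, and therefore equals $L$.
\end{proof}

\begin{lemma}[\cite{PPS}]\label{lem:L}
Let $(P,P_0)$ be $S$-minimal, where $S\in\Syl_p(P)$, and let $A$ be a $p$-subgroup of $P$ with $A\not\le O_p(P)$. Then $(L,L\cap P_0^g)$ is $A$-minimal for some $L\le P$ and $g\in P$.
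\end{lemma}

\begin{proof}
We use induction on $|P|$, and may replace $A$ by any conjugate. So let $A\le S$. If $P_0$ is the only maximal subgroup containing $A$, take $L=P$. Otherwise there are pairs $(U,B)$ with $U<P$, $U\not\le P_0$ and $B\ne1$ a $p$-subgroup of $U\cap P_0$ generated by conjugates of $A$. Choose one with $|B|$ maximal and then $U$ minimal.

Let $B\le S_1\in\Syl_p(P_0)$. Either $B$ is normal in $S_1$, or $N_{S_1}(B)$ contains a conjugate of $A$ outside $B$. As $N_P(B)<P$, in both cases $N_P(B)\le P_0$. Let $B\le S_2\in\Syl_p(U\cap P_0)$. By maximality $B$ contains every conjugate of $A$ in $S_2$. Hence $N_U(S_2)\le N_U(B)\le P_0$, and so $S_2\in\Syl_p(U)$ and $B\not\le O_p(U)$. The minimality of $U$ shows that $(U,U\cap P_0)$ is $S_2$-minimal. Now apply induction to $U$ and a conjugate of $A$ in $B$ which is not in $O_p(U)$.
\end{proof}

Write $u(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $\ell(s)=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$. Let $F=\F_p(\zeta)$ be a finite field with $\zeta\ne0$. Dickson's theorem (see \cite[Theorem 2.8.4]{Go}) says that $\gen{u(1),\ell(\zeta)}=\SL_2(F)$, unless $p=3$ and $\zeta^2=-1$, when the group is isomorphic to $\SL_2(5)$.

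\begin{lemma}\label{lem:dickson}
Let $\mathcal R=\F_p[\zeta]$ be a finite ring, $\zeta\ne0$, and $\Gamma=\gen{u(1),\ell(\zeta)}$. Suppose that for each $g\in\Gamma$ the entry $g_{21}$ is zero or a unit. Then $\mathcal R$ is a field. Moreover $-1\in\Gamma$, and $\mathcal R$ is generated by the entries $g_{22}$ of the upper triangular elements of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ maps onto $\SL_2(F)$ for some residue field $F$ of $\mathcal R$. Choose $g\in\Gamma$ with diagonal image such that $d=g_{22}$ maps to a generator of $F^\times$. Then $g_{21}=0$ and $u(s)^g=u(sd^2)$. So $u(s)\in\Gamma$ for all $s$ in $\mathcal R_0=\F_p[d^2]$, and $\mathcal R_0$ maps onto $F$. The $(2,1)$-entries of $\ell(\zeta)u(s)\ell(-\zeta)$ and $\ell(\zeta)u(s)\ell(\zeta)$ are $-s\zeta^2$ and $\zeta(2+s\zeta)$. The first shows that $\mathcal R_0$ is a field. For suitable $s\in\mathcal R_0$ the second vanishes in $F$, and hence in $\mathcal R$. Thus $\zeta\in\mathcal R_0$ and $\mathcal R=\mathcal R_0$.

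Otherwise $p=3$ and $\zeta^2=-1$ in every residue field. The $(2,1)$-entry of $(\ell(\zeta)u(1))^5$ is $\zeta(\zeta^2-\zeta-1)(\zeta^2+1)$, and the first two factors are units. Hence $\zeta^2=-1$ and $\mathcal R=\F_9$.

The last assertions follow from Dickson's theorem, as a subgroup of order $3$ in $\SL_2(5)$ is normalized by an element of order $4$.
\end{proof}

The next lemma is a special case of Albert's theorem on finite Jordan division algebras.

\begin{lemma}\label{lem:jordan}
Let $\Sigma$ be a subspace of $\End(V)$ which contains $1$, is closed under squaring, and whose non-zero elements are invertible. Then $\Sigma$ is a field.
\end{lemma}

\begin{proof}
As $\Sigma$ is closed under $\sigma\sigma'+\sigma'\sigma$, it suffices to show that its elements commute. Let $\sigma_1,\dots,\sigma_n$ be a basis, $F=\F_p(\tau_1,\dots,\tau_n)$ a rational function field and $\xi=\sum\tau_i\sigma_i$. All powers of $\xi$ lie in $\Sigma\otimes F$, so the minimal polynomial of $\xi$ has degree $e\le n$. By Gauss's Lemma its constant term is a form of degree $e$ in the $\tau_i$ which divides $\det\xi$. This form has no non-trivial zero over $\F_p$, so $n\le e$ by the Chevalley--Warning Theorem. Hence the powers of $\xi$ span $\Sigma\otimes F$.
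\end{proof}

\begin{lemma}\label{lem:large}
Let $Q\le S$ be a large subgroup of $G$.
\begin{enumerate}
\item No $p$-subgroup of $G$ contains two different conjugates of $Q$.
\item If $R$ is a $p$-subgroup with $R\cap Z(Q)\ne1$, then $N_G(R)$ has characteristic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q^g\le S$, then $Z(S)\le Z(Q^g)$, so $Q^g$ is normal in $N_G(S)$. Conjugate normal subgroups of $S$ are conjugate in $N_G(S)$, and (i) follows. For (ii), $N_G(R\cap Z(Q))$ has characteristic $p$, since $Q$ is normal in it. By \cite[Lemma 2.1]{PS}, for any prime $p$, if $C$ is normal in a $p$-subgroup $B$ and $N_G(C)$ has characteristic $p$, then so has $N_G(B)$. Apply this along a subnormal series from $R\cap Z(Q)$ to $R$.
\end{proof}

\section{Properties of quadratic modules}

\begin{proposition}\label{prop:rank1}
Let $(L,L_0)$ be $A$-minimal, $V$ an $L$-module and $Y$ a subspace with
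$$V=\gen{Y^L},\qquad N_L(Y)=L_0,\qquad [Y,A]=[V,A,A]=0.$$
Let $x\in L\setminus L_0$, $D=Y\cap Y^x$ and $U=V/Y$.
\begin{enumerate}
\item $D$ is $L$-invariant and centralized by $\gen{A^L}$, $V=Y+Y^x$ and $[V,A]\le Y$.
\item $U$ is a vector space over a finite field $k$. There are an additive isomorphism $Y/D\to U$ and a non-zero homomorphism $\pi:A\to(k,+)$ such that $[u,a]$ maps to $u\pi(a)$ for all $u\in U$ and $a\in A$.
\item Suppose that $\pi(a)\ne0$, so that $Y=[U,a]\oplus D$. For each $\lambda\in k^\times$, some element of $L_0$ centralizes $D$ and sends every $[u,a]$ to $[u\lambda,a]$.
\item If $\pi$ is onto and $\dim_kU=1$, then $\gen{A,A^x}$ acts on $V/D$ as $\SL_2(k)$ on its natural module.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L^*=\gen{A^L}$ and $A^*=A\setminus O_p(L)$. The set $A^*$ is not empty and so generates $A$. The space $D$ is centralized by $\gen{A,A^x}$ and normalized by $O_p(L)$. By Lemma~\ref{lem:min} it is $L$-invariant and centralized by $L^*$. In particular, any two different conjugates of $Y$ meet in $D$.

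\medskip\noindent\emph{Step 1. Each $a\in A^*$ lies in only one conjugate of $L_0$.}

Call a composition factor $W$ of $V$ \emph{active} if $[W,A]\ne0$. One exists, for otherwise $L^*$ induces a $p$-group on $V$ and lies in $L_0$. Let $W$ be active. For $g\notin L_0$ we have $W=[W,A]+[W,A^g]$ and $C_W(A)\cap C_W(A^g)=0$. So $W=C_W(A)\oplus C_W(A^g)$ by quadratic action. By Lemma~\ref{lem:min}(iii) there is $h$ with $a\notin L_0^h$. Then $L=\gen{a,A^h}O_p(L)$ and $C_W(a)\cap C_W(A^h)=0$. Comparing dimensions gives $C_W(a)=C_W(A)$. Thus
\begin{equation}\label{eq:active}
[W,a]=C_W(a)=C_W(A)\quad\text{and}\quad W=C_W(a)\oplus C_W(a^g)\ \text{ for }g\notin L_0.
\end{equation}
It follows that every $p$-subgroup containing $a$ lies in $L_0$. If $a\in L_0^g$, then $L_0$ therefore contains a Sylow $p$-subgroup of $L_0^g$, and so $L_0=L_0^g$.

\medskip\noindent\emph{Step 2. Part \textup{(i)} holds, and for $a\in A^*$ some $t\in L^*\cap L_0$ inverts $[V,a]$.}

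Let $a'\in (A^*)^x$ and $\Gamma=\gen{a,a'}$. By Sylow's Theorem and Step 1, $Y^x=Y^h$ for some $h\in O^p(\Gamma)$. In $\End(V)$ put $\alpha=a-1$, $\alpha'=a'-1$ and $\omega=\alpha\alpha'+\alpha'\alpha$. Then $\omega$ commutes with $\Gamma$. Write $V=V_0\oplus V_1$ with $\omega$ nilpotent on $V_0$ and invertible on $V_1$. Long words in $\alpha,\alpha'$ vanish on $V_0$, so $O^p(\Gamma)$ centralizes $V_0$. Hence $Y\cap V_0=D$.

Put $R=V_1\alpha=C_{V_1}(a)$. Then $V_1=V_1\alpha'\oplus R$, and $\alpha$ maps $V_1\alpha'$ isomorphically onto $R$. With this identification, $a$ and $a'$ act as $u(1)$ and $\ell(\zeta)$, where $\zeta=\omega|_R$. The projection $Y_1$ of $Y$ to $V_1$ is non-zero and lies in $R$. Let $R_1=Y_1\F_p[\zeta]$ and let $\mathcal R$ be the ring induced by $\F_p[\zeta]$ on $R_1$. So $\Gamma$ acts on $R_1\alpha'\oplus R_1$ by matrices over $\mathcal R$.

If $g\in\Gamma\cap L_0$, then $g$ normalizes $Y_1$, so $Y_1g_{21}=0$ and $g_{21}=0$. Let $g\in\Gamma\setminus L_0$. By \eqref{eq:active}, $\omega$ is invertible on the active factors, and it is zero on the others. So $V_1$ has a $\Gamma$-series whose factors are the active factors. Now \eqref{eq:active} gives $R\cap R^g=0$, and $g_{21}$ is a unit.

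Thus Lemma~\ref{lem:dickson} applies, and the upper triangular elements lie in $L_0$. It follows that $Y_1=R_1$, and that some $2$-element $t\in\Gamma\cap L_0$ inverts $R_1$. As $t$ centralizes $V_0$, we get $Y=R_1\oplus D$. Now $Y^x=Y^h$ lies in $R_1\alpha'\oplus R_1\oplus D$ and is centralized by $a'$, so $Y^x=R_1\alpha'\oplus D$. Hence $[Y^x,a]=R_1\le Y$ and $[Y,a']\le Y^x$. Since $a$ and $a'$ were arbitrary, $Y+Y^x$ is invariant under $\gen{A,A^x}O_p(L)=L$. This proves Step 2.

\medskip\noindent\emph{Step 3. The field.}

Let $\ov V=V/D=\ov Y{}^x\oplus\ov Y$. Let $\Sigma$ be the space of maps $\sigma:\ov Y{}^x\to\ov Y$ such that $L^*$ induces $u(\sigma)$ on $\ov V$. Let $\Sigma'$ be the space of maps $\sigma':\ov Y\to\ov Y{}^x$ such that $L^*$ induces $\ell(\sigma')$. Conjugation by $x$ shows that $|\Sigma|=|\Sigma'|$, and $A$ induces a non-trivial subgroup of $u(\Sigma)$. Different conjugates of $\ov Y$ meet trivially. So all $\sigma\in\Sigma^\#$ and $\sigma'\in\Sigma'^\#$ are bijective, and Lemma~\ref{lem:dickson} applies to $\gen{u(\sigma),\ell(\sigma')}$ with $\zeta=\sigma'\sigma$. If $|\Sigma|=3$, then (ii)--(iv) hold with $k=\F_3$ by Step 2. So assume $|\Sigma|>3$.

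Given $\sigma$, we can choose $\sigma'$ so as to avoid the exception in Dickson's theorem, because $\zeta_1$, $\zeta_2$ and $\zeta_1\pm\zeta_2$ cannot all have square $-1$. Hence $\sigma^{-1}\in\Sigma'$. Identify $\ov Y{}^x$ with $\ov Y$ so that $1\in\Sigma$, and thus $1\in\Sigma'$. Dickson's theorem for $\gen{u(1),\ell(\sigma')}$ shows that $\Sigma'$ is closed under squaring. By Lemma~\ref{lem:jordan}, $\Sigma'$ is a field $k$, and then $\Sigma=k$. This gives (ii) and (iv).

As $L^*$ induces all elements of $\SL_2(k)$ on $\ov V$, the group $\Lambda$ induced by $L^*\cap L_0$ on $Y$ induces all scalars on $\ov Y$. Since $\Lambda$ centralizes $D$, $C_\Lambda(\ov Y)$ is a $p$-group. So $\Lambda=C_\Lambda(\ov Y)C_\Lambda(t)$ by the Frattini Argument, and $C_\Lambda(t)$ normalizes $[Y,t]=[U,a]$. This gives (iii).
\end{proof}

A $p$-group $X$ is a \emph{strong dual offender} on $V$ if $[V,X]\ne0=[V,X,X]$ and $[v,X]=[V,X]$ for all $v\in V\setminus C_V(X)$. The $X$-orbit of such a $v$ is $v+[V,X]$. We call $J\le\GL(V)$ an \emph{$\SL_2(q)$-subgroup} if $J$ has exactly one non-trivial composition factor in $V$, and acts on it as $\SL_2(q)$ on its natural module.

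\begin{lemma}\label{lem:SL2}
Let $J\le\GL(V)$, and let $V_0$ be a submodule such that $J$ induces a $p$-group on $V/V_0$. Suppose that the $p$-subgroup $X$ of $J$ is a strong dual offender on $V_0$ and that $X\not\le O_p(J)$. Put $R=[V_0,X]$. Then $J$ contains an $\SL_2(q)$-subgroup with $q\le|R:C_R(J)|$.
\end{lemma}

\begin{proof}
Choose $L\le J$ minimal with $X\le L$ and $X\not\le O_p(L)$. Then $X$ is subnormal in each proper subgroup of $L$ containing it, but not in $L$. By Wielandt's Zipper Lemma \cite[Theorem 2.9]{Is}, $X$ lies in a unique maximal subgroup $L_0$ of $L$. As $X\le O_p(L_0)$, $(L,L_0)$ is $X$-minimal and $L=\gen{X^L}$.

Every $L$-submodule of $V_0$ is centralized by $L$ or contains $\gen{R^L}=[V_0,L]$. So $L$ has exactly one non-trivial composition factor $W$ in $V$. The group $X$ is a strong dual offender on $W$, and $|[W,X]|\le|R:C_R(J)|$. Apply Proposition~\ref{prop:rank1} to $W$ and $C_W(O_p(L_0))$. Here $D=0$, and $u\pi(X)=U$ for all $u\in U^\#$. So part (iv) applies, with $|k|=|[W,X]|$.
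\end{proof}

\begin{lemma}\label{lem:sdo}
Let $D\le\widehat D<V$. Suppose that $K\le\GL(V)$ centralizes $D$, normalizes $\widehat D$ and is transitive on $(V/\widehat D)^\#$. If $1\ne x\in\GL(V)$ centralizes $\widehat D$ and $V/D$, then $\gen{x^K}$ is a strong dual offender with fixed space $\widehat D$.
\end{lemma}

\begin{proof}
Write $x=1+\xi$. Then $x^h=1+h^{-1}\xi$ for $h\in K$, and so $[v,\gen{x^K}]=V\xi$ for all $v\notin\widehat D$.
\end{proof}

\section{Singular vectors}\label{sec:sing}

In this section $Q\le S$ is large in $G$, $S\le G_0\le G$, and $V$ is an elementary abelian normal $p$-subgroup of $G_0$, written additively. We put $H=G_0/C_{G_0}(V)$ and assume
$$O_p(H)=1\quad\text{and}\quad[V,Q]\ne0.$$
A vector $z\in V^\#$ is \emph{singular} if it is centralized by a $G_0$-conjugate $Q_z$ of $Q$. Then $C_G(z)\le N_G(Q_z)$, and $Q_z$ is unique by Lemma~\ref{lem:large}(i). So different conjugates of $C_V(Q)$ meet trivially. Every $p$-subgroup of $H$ fixes a singular vector, and every non-zero $Q_z$-invariant subspace contains one. We also write $Q_z$ for its image in $H$. Since $tt^g\in Q_z$ in the following situation, we have:
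\begin{equation}\label{eq:inv}
\parbox{0.82\textwidth}{If an involution $t\in H$ fixes a singular vector $z$, $g\in Q_z$, and $t^g$ commutes with $t$, then $t^g=t$.}
\end{equation}

A subgroup $K\le H$ is a \emph{homology group}, with \emph{centre} $W\ne0$ and \emph{axis} $D$, if $V=W\oplus D$, $K$ centralizes $D$, $K$ acts transitively on $W^\#$, and $K$ contains the involution $t$ which inverts $W$.

\begin{lemma}\label{lem:axis}
If the axis of a homology group $K$ contains a singular vector $z$, then $Q_z$ does not centralize $t$.
\end{lemma}

\begin{proof}
Suppose that it does, and put $Z=C_V(Q_z)$. Then $Q_z$ normalizes $W$, so $W\cap Z$ is non-zero and $K$-invariant. Hence $W<Z$. Let $Z'\ne Z$ be a conjugate of $Z$. As $|V:D|<|Z'|$, $t$ fixes a vector of $Z'^\#$. So $t$ normalizes $Z'$, and $[Z',t]\le Z\cap Z'=0$.

Since $O_p(H)=1$, there is a $G_0$-conjugate $Q'\ne Q_z$ of $Q$. By Lemma~\ref{lem:large}(i), $Z^g\ne Z$ for some $g\in Q'$. Then $t$ centralizes $W^g$ and $W^{g^{-1}}$, so $t$ and $t^g$ are different commuting involutions. As $t$ centralizes $C_V(Q')$, this contradicts \eqref{eq:inv}.
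\end{proof}

\begin{lemma}\label{lem:monomial}
Let $K$ be a homology group whose axis $D$ contains no singular vector. Let $W=W_1,\dots,W_r$ be the conjugates of its centre. Then $V=W_1\oplus\dots\oplus W_r$, $D=W_2\oplus\dots\oplus W_r$, and $Q$ permutes the $W_i$ transitively.
\end{lemma}

\begin{proof}
Let $I$ be the span of the singular vectors. If $z$ is singular, then so is every vector of $z+W$, except the one in $D$. In particular $W\le I$. The conjugates of $D$ intersect in $0$, as their intersection is $Q$-invariant.

Let $K'$ be a conjugate of $K$, with corresponding $W'$, $D'$ and $t'$. We claim that
\begin{equation}\label{eq:dich}
W\le D'\quad\text{or}\quad I\cap D=I\cap D'.
\end{equation}
Suppose $W\not\le D'$. As $K'$ is transitive on $(V/D')^\#$, there is a singular $z\in W+D'$. For any such $z$, the set $(z+W)\cap D'$ is a coset of $W\cap D'$ without singular vectors. So it is a single vector of $D$. Thus $W\cap D'=0$ and $V=W+D'$. The argument therefore applies to all singular vectors, and $I\le W+(D\cap D')$. This proves \eqref{eq:dich}.

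Suppose that $I\cap D=I\cap D'$. Then $[I,tt']\le(W+W')\cap I\cap D$. By \eqref{eq:dich} this lies in every conjugate of $D$, and so is $0$. Hence $tt'$ centralizes $I$ and $V/I$, and $tt'\in O_p(H)=1$.

Consequently the centre of each conjugate of $t$ lies in the axis of every other conjugate. This gives the two decompositions. The sum of a $Q$-orbit of summands contains a singular vector. So it lies in no conjugate of $D$, and $Q$ is transitive.
\end{proof}

If $r=1$ here, then $H$ is transitive on $V^\#$. If $r>1$, we say that $V$ has \emph{wreath type}, with \emph{summands} $W_i$.

\begin{lemma}\label{lem:wreath}
Suppose that $V$ has wreath type.
\begin{enumerate}
\item If $x\in H$ and $[V,x,x]=0$, then $x$ normalizes every $W_i$.
\item If $s\in H$ is an involution with $[V,s]\le W_i$, then $[V,s]=W_i$.
\item There is only one involution in $H$ with fixed space $W_2\oplus\dots\oplus W_r$.
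\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ moves $W_i$, then $W_i$, $W_i^x$, $W_i^{x^2}$ are different and $W_i(x-1)^2\ne0$. This gives (i), and (iii) is clear. In (ii), $s$ centralizes the other summands. The singular vectors are exactly those with all components non-zero. So if $[V,s]<W_i$, then $s$ fixes a singular vector $z$. An element of $Q_z$ which moves $W_i$ then contradicts \eqref{eq:inv}.
\end{proof}

\begin{proposition}\label{prop:trans}
If $H$ contains an $\SL_2(q)$-subgroup, then $H$ is transitive on $V^\#$, or $V$ has wreath type with summands of order at most $q^2$.
\end{proposition}

\begin{proof}
We may take $q$ minimal. By Lemma~\ref{lem:monomial} we may assume that every homology group with centre of order $q^2$ has a singular vector in its axis. We show that $H$ is transitive.

\medskip\noindent\emph{Step 1. Some $\SL_2(q)$-subgroup is a homology group with centre of order $q^2$.}

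Let $J$ be an $\SL_2(q)$-subgroup and $t\in J$ an involution. Put $W=[V,t]$ and $D=C_V(t)$. Then $J=O_p(J)C_J(t)$, and $K=O^p(C_J(t))$ is a homology group which acts on $W$ as $O^p(\SL_2(q))$. So we may assume that $q=3$ and that $K$ is quaternion of order $8$. It suffices to find a transvection in $H$. Indeed, by the Baer--Suzuki Theorem two of its conjugates then generate a group which is not a $3$-group, and such a group is as required.

Let $z\in D$ be singular. By Lemma~\ref{lem:axis}, $t$ inverts some $g\ne1$ in $Q_z$. In a composition series of $V$ for $KQ_z$, just one factor $V_2/V_1$ is non-trivial for $K$. We have $V_1\le D$ and $V_2=V_1\oplus W$. The map $\nu=(g-g^{-1})/2$ anticommutes with $t$. So $\nu=\nu_1+\nu_2$, where $\nu_1$ maps $V$ into $W$ and kills $V_2$, and $\nu_2$ maps $V$ into $V_1$ and kills $D$. As $(g+g^{-1})/2$ is the unipotent square root of $1+\nu^2$, we have $g=1+\nu+\nu^2/2$.

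The group $K$ spans $\End(W)$, and its elements of order $4$ span $\mathfrak{sl}(W)$. If $\nu_1=0$, then $\gen{g^K}=1+\End(W)\nu_2$. If $\nu_2=0$, then $\gen{g^K}=1+\nu_1\End(W)$. Otherwise \eqref{eq:comm} gives $[g,g^y]=1-2\nu_1y\nu_2$ for $y\in K$ of order $4$, so that $H$ contains the non-trivial group $1+\nu_1\mathfrak{sl}(W)\nu_2$. Both $\End(W)$ and $\mathfrak{sl}(W)$ are spanned by maps of rank $1$. So in each case $H$ contains a transvection.

\medskip
Let $J$ be as in Step 1, $t$ its involution and $z$ a singular vector in its axis. A Sylow $p$-subgroup $X$ of $J$ is a strong dual offender with $|[V,X]|=|V:C_V(X)|=q$. Let $\Omega$ be the set of conjugates of $[V,X]$. For $R\in\Omega$, let $X_R$ be generated by all strong dual offenders $X'\le H$ with $[V,X']=R$. This is again a strong dual offender. Put $C_R=C_V(X_R)$, and write $R\sim R'$ if $R\not\le C_{R'}$.

This relation is symmetric. For suppose that $R\not\le C_{R'}$ and $R'\le C_R$. By \eqref{eq:comm}, $[X_R,X_{R'}]$ is a strong dual offender with commutator space $R'$ and fixed space $C_R$. Then $C_{R'}\le C_R$, and equality holds by conjugacy. This contradicts $R\le C_R$.

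\medskip\noindent\emph{Step 2. The graph $(\Omega,\sim)$ is connected, and $F=\gen{X_R\mid R\in\Omega}$ satisfies $C_V(F)=0$.}

Let $F_1$ be generated by the $X_R$ with $R$ in the component of $[V,X]$. Then $J\le F_1$. Groups from different components commute and centralize each other's commutator spaces. So $F_1$ is subnormal in $H$, $O_p(F_1)=1$, and $Q_z$ normalizes $F_1$ by \eqref{eq:inv}. If $C_V(F_1)\ne0$, then $F_1$ fixes a non-zero vector of $C_V(Q_z)$. Then $[Q_z,F_1]\le O_p(F_1)=1$, contrary to Lemma~\ref{lem:axis}. So $C_V(F_1)=0$, and there is no other component.

\medskip\noindent\emph{Step 3. Let $I=[V,F]$. Then $F$ is transitive on $I^\#$ and on each coset $v+I\ne I$.}

Fix $R\in\Omega$. Every $v\in V^\#$ has an $F$-conjugate outside $C_R$. This follows from Step 2, because if $v\notin C_{R'}$ and $R'\sim R''$, then the orbit $v+R'$ is not contained in $C_{R''}$.

Now let $v,w\in V^\#$. Choose elements $x_1,\dots,x_n$ of the groups $X_{R'}$ such that each of $v,w$ is moved out of $C_R$ by some product $x_1^{e_1}\cdots x_n^{e_n}$. The coordinates in $V/C_R$ of the images of $v$ and $w$ are polynomials of degree at most $1$ in each $e_i$. As $p>2$, a product of two such non-zero polynomials does not vanish on all of $\F_p^n$. So one element of $F$ moves both vectors out of $C_R$. Hence $v,w\notin C_{R'}$ for some $R'\in\Omega$.

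Next let $r\in R^\#$, and suppose that $v$ and $v+r$ are non-zero. We claim that they are $F$-conjugate. We may assume $v\in C_R$. Choose $R'$ with $v,r\notin C_{R'}$, and then $r'\in R'\setminus C_R$. At least $p-1$ vectors $w$ of the line $v+\F_pr$ lie outside $C_{R'}$. For each of them, $X_{R'}$, $X_R$ and $X_{R'}$ provide the moves
$$v\mapsto v+r'\mapsto w+r'\mapsto w.$$
So the orbit of $v$ contains $p-1$ vectors of the line, and likewise the orbit of $v+r$. As $2(p-1)>p$, the claim holds.

Since $I$ is spanned by $\Omega$, transitivity on the cosets follows. Writing $v\in I^\#$ as a shortest sum of vectors from members of $\Omega$, we see that $v$ is conjugate to such a vector. Two such non-zero vectors $r,r'$ are both conjugate to $r+r'$, unless $r'=r-2r$, when the claim applies directly. This proves Step 3.

\medskip\noindent\emph{Step 4. Different members of $\Omega$ meet trivially.}

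Let $X'$ be a conjugate of $X$, $C=C_V(X')$ and $R'=[V,X']$. Suppose that $R\in\Omega$ and $R\not\le C$. Then $R\sim R'$, so $[R',X_R]=R$ and $[R,X']=R'$. Hence $X_R\not\le O_p(\gen{X_R,X'})$. Lemma~\ref{lem:SL2} and the minimality of $q$ give $R\cap C=0$.

For $r\in I^\#$, let $\hat r$ be the intersection of $I$ with all conjugates of $C_V(X)$ containing $r$. We have just shown that $r\in R$ implies $R\le\hat r$. By Step 3 all $\hat r$ have the same order, so $\hat r=\hat r_1$ for all $r_1\in\hat r^\#$. Some conjugate $C$ of $C_V(X)$ avoids $r$, and then $C\cap\hat r=0$. Thus $|\hat r|\le q$ and $R=\hat r$.

\medskip\noindent\emph{Step 5. $V=I$.}

Suppose that $v\in V\setminus I$. By Step 3, a Sylow $p$-subgroup $F_0$ of $F$ is transitive on $v+I$. It fixes a vector of $I^\#$, and so normalizes some $R\in\Omega$. Choose $x\ne1$ in $C_{X_R}(F_0)$. As $C_F(I)\le O_p(F)=1$, $x$ fails to centralize some $R'\in\Omega$. If $x$ fixed a vector of $R'^\#$, Step 4 would give $[R',x]\le R\cap R'=0$. Hence $[R',x]=R=[V,x]$, and $x$ fixes a vector of $v+I$. Since $x$ commutes with $F_0$, it fixes all of $v+I$. So it centralizes $I$, a contradiction. Steps 3 and 5 prove the proposition.
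\end{proof}

\section{Elementary properties of the configuration}

Until the end of Section~\ref{sec:wreath} we consider a counterexample to Theorem~\ref{thm:2}.

\begin{hypothesis}\label{hyp}
The assumptions of Theorem~\ref{thm:2} hold, and $M$ is not transitive on $Y_M^\#$.
\end{hypothesis}

Put $Y=Y_M$, $T=O_p(M)$ and $H=M^\dagger/C_G(Y)$. By Lemma~\ref{lem:large}(ii) and the definition of $\mathfrak M_G(S)$,
\begin{equation}\label{eq:max}
N_G(B)\le M^\dagger\ \text{ for every $p$-subgroup $B\ne1$ normalized by $M$.}
\end{equation}
In particular $M^\dagger=N_G(Y)$. Also $T=C_S(Y)$ and $C_G(T)\le T$. Furthermore $Y=\Omega_1(Z(T))$. Indeed, a normal $p$-subgroup of the group induced by $M$ on $\Omega_1(Z(T))$ centralizes $Y$, while $C_M(Y)/T$ is a $p'$-group.

As $M\not\le N_G(Q)$, we have $[Y,Q]\ne1$. So Section~\ref{sec:sing} applies to $M^\dagger$ and $Y$, and from now on ``singular'' refers to this module. By Lemma~\ref{lem:SL2} and Proposition~\ref{prop:trans}:
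\begin{equation}\label{eq:key}
\parbox{0.82\textwidth}{If $H$ contains an $\SL_2(q)$-subgroup or a strong dual offender, then $Y$ has wreath type.}
\end{equation}

Part (i) of the next lemma is \cite[Lemma 2.6(b)]{MSS}. We give a proof to show that no $\mathcal K$-group assumption is involved.

\begin{lemma}\label{lem:wc}
The following hold.
\begin{enumerate}
\item No $p$-subgroup of $G$ contains two different conjugates of $T$.
\item Two conjugates of $Y$ containing a subgroup $R$ are conjugate in $C_G(R)$. In particular, elements of $Y$ which are conjugate in $G$ are conjugate in $M^\dagger$.
\item If $z\in Y$ is singular, then every conjugate of $Y$ containing $z$ is a normal subgroup of $Q_z$. Any two such conjugates commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two conjugates of $T$ if they normalize each other. Let $T_0,\dots,T_n$ be a path and $Y_i=\Omega_1(Z(T_i))$. We claim that $Y_0\le T_n$. By induction $Y_0\le T_{n-1}$ and $Y_n\le T_1$. So $Y_0$ and $Y_n$ normalize each other, and hence commute. Then $Y_0T_n$ is a $p$-subgroup of $C_G(Y_n)$, and the claim follows. Thus the conjugates of $Y$ belonging to the component of $T$ generate an abelian group. By \eqref{eq:max}, $g\in M^\dagger$ whenever $T^g$ is in this component.

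Let $B\ge T$ be a $p$-group and $g\in N_B(N_B(T))$. Then $T$ and $T^g$ normalize each other, so $g\in M^\dagger$ and $g$ normalizes $C_B(Y)=T$. Hence $T$ is normal in $B$. If now $T^g\le S$, then $T$ and $T^g$ are normal in $S$. So $g\in M^\dagger$ and $T^g\le C_S(Y)=T$. This is (i), and (ii) follows from Sylow's Theorem in $C_G(R)$.

If $z\in Y^g$, then $T^g\le C_G(z)$ normalizes $Q_z$. By (i) and Lemma~\ref{lem:large}(i), the pair $(T^g,Q_z)$ is conjugate to $(T,Q)$. So (iii) holds, as $Y$ is asymmetric and normal in $Q$.
\end{proof}

Replace $P$ by a subgroup which is minimal subject to containing $S$ and not lying in $M^\dagger$. Still $Y\le O_p(P)$. Since $N_G(S)\le M^\dagger$ by Lemma~\ref{lem:wc}(i), the pair $(P,N_P(Y))$ is $S$-minimal. Put
$$V=\gen{Y^P}.$$
The $P$-conjugates of $Y$ are normal in $O_p(P)$. So $V$ is elementary abelian, and $V\le T$. By Lemma~\ref{lem:min}(iii), $C_S(V)\le O_p(P)$.

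We use the coset graph of $\gen{M,P}$ with respect to $M$ and $P$. For an $M$-vertex $\delta=Mg$, write $M_\delta$, $T_\delta$, $Y_\delta$ for $M^g$, $T^g$, $Y^g$. For a $P$-vertex $\gamma=Pg$, write $P_\gamma$, $V_\gamma$ for $P^g$, $V^g$. By \eqref{eq:max} the groups $V_\gamma$ do not all commute. Let $d$ be the least distance between $P$-vertices $\alpha,\alpha'$ with $[V_\alpha,V_{\alpha'}]\ne1$. We call such a pair at distance $d$ \emph{critical}, and write $\alpha,\alpha+1,\dots,\alpha'-1,\alpha'$ for a shortest path.

\begin{lemma}\label{lem:graph}
Let $\gamma$ be a $P$-vertex and $\delta$, $\epsilon$ be $M$-vertices.
\begin{enumerate}
\item If $\delta$ and $\epsilon$ are adjacent to $\gamma$, then $C_{T_\delta}(V_\gamma)\le T_\epsilon$.
\item If $\delta$ has distance less than $d$ from $\gamma$, then $V_\gamma\le T_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $C_{T_\delta}(V_\gamma)\le O_p(P_\gamma)\cap C_G(Y_\epsilon)\le T_\epsilon$. Part (ii) follows by applying (i) along a path from $\gamma$ to $\delta$.
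\end{proof}

\section{The standard setup}\label{sec:setup}

Let $A$ be a $p$-subgroup of $G$. An \emph{$A$-frame} is a pair $(Y',Y'^x)$ of conjugates of $Y$ for which there is an $A$-minimal pair $(L,L_0)$ in $G$ such that $x\in L\setminus L_0$, $\gen{Y'^L}$ is abelian, and this module and its subspace $Y'$ satisfy the hypotheses of Proposition~\ref{prop:rank1}.

\begin{lemma}\label{lem:frame}
Let $\gamma$ be a $P$-vertex and $A\le P_\gamma$ an abelian $p$-subgroup which is normalized but not centralized by $V_\gamma$. Suppose that for each neighbour $\delta$ of $\gamma$, if $A$ normalizes $Y_\delta$, then $A$ centralizes $Y_\delta$. Then there is an $A$-frame $(Y_\delta,Y_\delta^x)$ with $\delta$ adjacent to $\gamma$ and $L\le P_\gamma$.
\end{lemma}

\begin{proof}
The assumptions give $A\not\le O_p(P_\gamma)$ and $[V_\gamma,A,A]=1$. Apply Lemma~\ref{lem:L}.
\end{proof}

\begin{lemma}\label{lem:onesided}
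Let $(Y',Y'')$ be an $A$-frame and $Y_0\le A$ a conjugate of $Y$. If $Y'Y''$ normalizes $Y_0$, then it centralizes $Y_0$.
\end{lemma}

\begin{proof}
Suppose not. We may assume $Y_0=Y$. Let $E$ be the image of $Y''$ in $H$ and $R=[Y,E]$. Then $R\le Y\cap Y'$, so $[R,E]=0$. Put $N=Y\cap\ker\pi$. Then $[N,Y'']\le Y'\cap Y''$, so $N\ne Y$ by asymmetry. By Lemma~\ref{lem:wc}(ii), $Y'^c=Y$ for some $c\in C_G(R)$. Put $D=(Y'\cap Y'')^c$, so that $[N,E]\le R\cap D$. For $a\in Y\setminus N$, Proposition~\ref{prop:rank1}(iii) and conjugation by $c$ give an involution $t_a\in H$ with
$$C_Y(t_a)=D\quad\text{and}\quad[Y,t_a]=[a,E].$$

If all the $t_a$ are equal, then $R=[a,E]$ and $R\cap D=0$. So $E$ is a strong dual offender. Otherwise some $t_at_{a'}$ equals $1+\xi$ with $D\xi=0$ and $0\ne Y\xi\le R\cap D$. By \eqref{eq:comm}, $H$ contains $X=\{1+\epsilon\xi\mid1+\epsilon\in E\}$. This group is quadratic and centralizes $N$, and $[a,X]=[a,E]\xi=Y\xi$ for $a\notin N$. So $X$ is a strong dual offender.

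In both cases $Y$ has wreath type by \eqref{eq:key}. Choose $a\notin N$ in a summand $W_i$. By Lemma~\ref{lem:wreath}(i), $[Y,t_a]\le[W_i,E]<W_i$. This contradicts Lemma~\ref{lem:wreath}(ii).
\end{proof}

Let $(\alpha,\alpha')$ be a critical pair. By Lemma~\ref{lem:graph}, $V_\alpha V_{\alpha'}\le P_\alpha\cap P_{\alpha'}$. Suppose that $V_\alpha$ normalizes but does not centralize $Y_\delta$ for a neighbour $\delta$ of $\alpha'$. Then asymmetry and Lemma~\ref{lem:frame} give a $Y_\delta$-frame inside $V_\alpha$, contrary to Lemma~\ref{lem:onesided}.

So Lemma~\ref{lem:frame} gives a $V_\alpha$-frame $(Y_2',Y_2)$ inside $V_{\alpha'}$. Put $V_2=Y_2'Y_2$. By Lemma~\ref{lem:onesided}, $V_2$ centralizes each conjugate of $Y$ in $V_\alpha$ which it normalizes. So Lemma~\ref{lem:frame} gives a $V_2$-frame $(Y_1',Y_1)$ inside $V_\alpha$. Put $V_1=Y_1'Y_1$. After conjugation we may assume that
$$P_\alpha=P,\qquad V_\alpha=V,\qquad Y_1'=Y,\qquad Y_1=Y^x\ \text{ with }x\in P.$$

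By Proposition~\ref{prop:rank1}, $U_i=V_i/Y_i'$ is a vector space over a field $k_i$, and we have homomorphisms $V\to k_2$ and $V_2\to k_1$. They induce additive maps
$$\pi_1:U_1\to k_2\quad\text{and}\quad\pi_2:U_2\to k_1,\qquad\text{with kernels }N_1\text{ and }N_2.$$
We have $\pi_2\ne0$. Also $\pi_1\ne0$, since otherwise $V_1$ normalizes $Y_2$, contrary to Lemma~\ref{lem:onesided}. Put $R=[V_1,V_2]\le Y\cap Y_2'$, and let
$$\beta:U_1\times U_2\to R$$
be the biadditive commutator map. Choose $c\in C_G(R)$ with $Y_2'^c=Y$, and put $D_1=Y\cap Y_1$ and $D_2=Y\cap Y_2^c$.

We write $Y$ additively. Proposition~\ref{prop:rank1}, transported by $c$, gives the first two of the following statements, after a change of sign in $\pi_1$. The third follows from Lemma~\ref{lem:wc}(iii), since $R\cap D_1\cap D_2\le Y_1\cap Y_2$ and $[Y_1,Y_2]\ne1$.
\begin{itemize}
\item[(F1)] There are isomorphisms $Y/D_i\to U_i$ under which $\beta(u,v)$ maps to $u\pi_2(v)\in U_1$ and to $v\pi_1(u)\in U_2$.
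\item[(F2)] For $a\in U_2\setminus N_2$ we have $Y=\beta(U_1,a)\oplus D_1$. A subgroup $K_a\cong k_1^\times$ of $H$ centralizes $D_1$ and acts on $\beta(U_1,a)\cong U_1$ by scalars. We denote its involution by $t_a$. Likewise, for $b\in U_1\setminus N_1$ we have $Y=\beta(b,U_2)\oplus D_2$, and a group $K_b'\cong k_2^\times$ with involution $s_b$.
\item[(F3)] $R\cap D_1\cap D_2$ contains no singular vector. If $D$ is an $H$-conjugate of $D_1$ or $D_2$ and $z\in D$ is singular, then $Q_z$ normalizes $D$.
\end{itemize}

For $D\le Y$ put $\X(D)=C_H(D)\cap C_H(Y/D)$. Write $t_a=1-2e_a$. For $n\in N_2$ we have $t_at_{a+n}=1+2(e_{a+n}-e_a)$. Conjugating by $K_a$, we see that $\X(D_1)$ contains all the maps
$$x_{\lambda,n}:\ y\mapsto y+\beta(\bar y\lambda,n)\qquad(\lambda\in k_1,\ n\in N_2),$$
where $\bar y$ is the image of $y$ in $U_1$. Let $X_1$ be the group they generate, and define $X_2\le\X(D_2)$ in the same way.

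\section{The kernels $N_1$ and $N_2$}\label{sec:kernels}

The aim of this section is to show that $N_1=N_2=0$. From the standard setup we use only (F1)--(F3), which are symmetric in the two indices. Fix $b\in U_1\setminus N_1$. For subspaces $B_i\le U_i$, we write $\beta(B_1,B_2)$ for the span of the values of $\beta$.

\begin{lemma}\label{lem:nosdo}
If $N_2\ne0$, then $H$ contains no $\SL_2(q)$-subgroup and no strong dual offender.
\end{lemma}

\begin{proof}
Otherwise $Y$ has wreath type by \eqref{eq:key}. Put $s=s_b$ and $C=[Y,s]=\beta(b,U_2)$. The different spaces $W_i+W_i^s$ are invariant under $s$ and $X_1$, and $C$ is the direct sum of its intersections with them. An $X_1$-invariant subspace which contains some $\beta(b,a)$ with $a\notin N_2$ also contains $\beta(b,N_2)\ne0$. So only one of the intersections is non-zero, say $C\le W_1+W_1^s$.

We claim that $s$ is the only involution with fixed space $D_2$. If $W_1^s=W_1$, this follows from Lemma~\ref{lem:wreath}. Otherwise $D_2$ is the sum of a diagonal of $W_1\oplus W_1^s$ and the other summands, and then $C_H(D_2)=\gen s$. So $s_b$ does not depend on $b$, and $R=C$.

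Since $X_1\ne1$ normalizes each summand and $[Y,X_1]\le R$, some $W_i$ meets $C$ non-trivially. Hence $W_1^s=W_1$ and $R=W_1$. By Lemma~\ref{lem:wreath}(ii), each $t_a$ inverts $R$. But $t_a$ centralizes $\beta(b,N_2)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
For $i=1,2$, $N_i$ is a $k_i$-hyperplane of $U_i$. Moreover $|k_1|=|k_2|$.
\end{lemma}

\begin{proof}
Suppose that $n\in N_2$ and $nk_2\not\le N_2$. Put $X=\{x_{\lambda,n}\mid\lambda\in k_1\}$, $K=K_b'$, $J=\gen{X^K}$ and
$$B_0=\beta(bk_1,n)+\beta(b,nk_2),\qquad B_1=\beta(U_1,n)+\beta(b,nk_2).$$
By (F1), $B_1$ maps into $bk_1$ modulo $D_1$ and into $nk_2$ modulo $D_2$. Hence $[B_1,X]+[B_1,K]\le B_0$. Also $[Y,X]\le B_1$. So $J$ normalizes $B_0$ and induces a $p$-group on $Y/B_0$.

By the choice of $n$ we have $B_0\not\le D_1$, and $[w,X]=\beta(bk_1,n)$ for all $w\in B_0\setminus D_1$. So $X$ is a strong dual offender on $B_0$. The space $[B_0,J]$ is $K$-invariant and contains $\beta(bk_1,n)$, so it equals $B_0$. Thus $J$ is not a $p$-group, and $X\not\le O_p(J)$. Now Lemma~\ref{lem:SL2} contradicts Lemma~\ref{lem:nosdo}.

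So $N_2$ is a $k_2$-subspace, and by symmetry $N_1$ is a $k_1$-subspace. The lemma follows from
$$|k_1|\le|U_1/N_1|\le|k_2|\le|U_2/N_2|\le|k_1|.$$
\end{proof}

\begin{proposition}\label{prop:kernels}
We have $N_1=N_2=0$.
\end{proposition}

\begin{proof}
By symmetry we may suppose that $N_2\ne0$. Let $\widehat D_i$ be the preimage of $N_i$ in $Y$. By Lemmas~\ref{lem:sdo}, \ref{lem:nosdo} and \ref{lem:linear},
\begin{equation}\label{eq:faithful}
\text{no non-trivial element of $\X(D_i)$ centralizes $\widehat D_i$}\qquad(i=1,2).
\end{equation}
So $\beta(N_1,n)\ne0$ for $n\in N_2^\#$, and $\beta(n',N_2)\ne0$ for $n'\in N_1^\#$. Hence $C_Y(X_i)=D_i$. Put
$$A_1=\beta(U_1,N_2),\qquad A_2=\beta(N_1,U_2),\qquad Z=\beta(N_1,N_2).$$
Then $0\ne Z\le R\cap D_1\cap D_2$, and
\begin{equation}\label{eq:XX}
C_Y(X_i)=D_i,\qquad[Y,X_i]=A_i\le D_i,\qquad[A_1,X_2]=[A_2,X_1]=Z.
\end{equation}
We shall find a singular vector in $Z$, contrary to (F3).

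\medskip\noindent\emph{Step 1. $R\cap\widehat D_1=R\cap\widehat D_2$.}

Let $1+\xi\in X_1$ and $1+\eta\in X_2$. Their commutator is $g=1+\tau$, where $\tau=\xi\eta-\eta\xi$. We have $Y\tau\le Z$ and $A_2\tau=0$. So for each $a\notin N_2$, the element $t_at_a^g=1+2e_a\tau$ lies in $\X(D_1)$ and centralizes $\widehat D_1=\beta(N_1,a)\oplus D_1$. By \eqref{eq:faithful}, $\beta(U_1,a)\tau=0$. Hence $\xi\eta=\eta\xi$ on $R$. The common kernel of all the maps $\xi\eta$ is $\widehat D_1$, and that of all the maps $\eta\xi$ is $\widehat D_2$. This proves Step 1.

\medskip\noindent\emph{Step 2. After replacing $D_2$ and $X_2$ by conjugates, \eqref{eq:XX} still holds, and}
\begin{equation}\label{eq:DD}
D_i=A_i+(D_1\cap D_2)\ \text{ for }i=1,2,\qquad D_1+D_2=\widehat D_1 .
\end{equation}

Fix $a\notin N_2$ and put $t=t_a$, $s=s_b$ and $R_0=R\cap\widehat D_1$. Both $t$ and $s$ centralize $Y/R$. By Step 1 both invert $R/R_0$, and
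$$R_0=\beta(N_1,a)\oplus\beta(b,N_2)\oplus(R\cap D_1\cap D_2).$$
On these three summands $(t,s)$ acts as $(-1,1)$, $(1,-1)$ and $(1,1)$. So $(ts)^2$ is a $p$-element which centralizes $R_0$. By Sylow's Theorem, $s^g$ commutes with $t$ for some $g\in\gen{(ts)^2}$. Replace $s$, $D_2$ and $X_2$ by their conjugates under $g$. As $A_1+A_2\le R_0$, \eqref{eq:XX} is preserved. The action of $s$ on $Y/R$, $R/R_0$ and $R_0$ is unchanged. So the eigenspaces of $(t,s)$ in $Y$ for $(-1,1)$ and $(1,-1)$ are $\beta(N_1,a)$ and $\beta(b,N_2)$. This gives \eqref{eq:DD}.

\medskip\noindent\emph{Step 3. The contradiction.}

By \eqref{eq:XX}, $\gen{X_1,X_2}$ is a $p$-group. So it fixes a singular vector $z$, which lies in $D_1\cap D_2$. By (F3), $Q_z$ normalizes $D_1$ and $D_2$. Hence it normalizes $\Theta=N_{\X(D_2)}(D_1)$ and $[D_1,\Theta]$. By \eqref{eq:XX} and \eqref{eq:DD}, $X_2\le\Theta$ and $Z\le[D_1,\Theta]$.

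Let $1+\xi\in X_1$ and $1+\eta\in\Theta$. Both centralize the factors of the series
$$Y\ge D_1+D_2\ge D_1\cap D_2\ge0.$$
So their commutator lies in $\X(D_1)$ and centralizes $\widehat D_1$. By \eqref{eq:faithful}, $\xi\eta=\eta\xi$. Therefore
$$D_1\eta=A_1\eta=\sum_\xi Y\xi\eta=\sum_\xi Y\eta\xi\le[D_2,X_1]=Z.$$
Thus $Z=[D_1,\Theta]$ is $Q_z$-invariant, and so contains a singular vector.
\end{proof}

\section{The wreath product case}\label{sec:wreath}

By Lemma~\ref{lem:linear} and Proposition~\ref{prop:kernels}, the spaces $U_i$ and the fields $k_i$ all have the same order $q$, and $\pi_1,\pi_2$ are bijective. So $K_a$ and $K_b'$ are homology groups.

\begin{lemma}\label{lem:Ywreath}
The module $Y$ has wreath type, with summands $W_1,\dots,W_r$ of order $q$ and $D_1=W_2\oplus\dots\oplus W_r$. Furthermore $[V,V_2]=W_1$ and $|V:C_V(V_2)|=q$.
\end{lemma}

\begin{proof}
Suppose that $D_1$ contains a singular vector $z$. By (F3) and Lemma~\ref{lem:axis}, $1\ne t_at_a^g\in\X(D_1)$ for some $g\in Q_z$. Lemma~\ref{lem:sdo} gives a strong dual offender $X$ with $C_Y(X)=D_1$. So $Y$ has wreath type. As $X$ normalizes each summand, $[Y,X]$ lies in one summand $W$. Then $D_1$ contains the other summands and meets $W$ non-trivially. So $[Y,t_a]<W$, contrary to Lemma~\ref{lem:wreath}(ii).

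Hence Lemma~\ref{lem:monomial} applies to $K_a$. This gives the first assertion, with $W_1=\beta(U_1,a)$. By symmetry it also applies to $K_b'$. By Lemma~\ref{lem:wreath}(iii), $N_G(Y_2')$ therefore induces only one involution on $Y_2'$ with fixed space $Y_2'\cap Y_2$.

Now apply Proposition~\ref{prop:rank1}(iii) to the $V$-frame $(Y_2',Y_2)$. For all $v\in V$ outside the kernel of $V\to k_2$, the space $[V_2,v]$ is the same complement to $Y_2'\cap Y_2$ in $Y_2'$. This complement has order $q$ and equals $[V_2,V]$, so it is $W_1$. It follows that the kernel centralizes $V_2$.
\end{proof}

\begin{lemma}\label{lem:Vwreath}
We have $V=E_1\oplus\dots\oplus E_r$, where $P$ permutes the $E_i$ and $E_i\cap Y=W_i$. There is a normal subgroup $P^*\ge C_P(V)$ of $P$ with $T\in\Syl_p(P^*)$ and
$$P^*/C_P(V)=J_1\times\dots\times J_r,$$
where $J_i\cong\SL_2(q)$ acts naturally on $E_i$ and centralizes the other summands.
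\end{lemma}

\begin{proof}
Put $J=\gen{V_2,V_2^x}\le P$ and $E_1=[V,J]=W_1+W_1^x$. By Proposition~\ref{prop:rank1}(iv) and Lemma~\ref{lem:Ywreath}, $E_1\cong V_1/D_1$ is a natural $\SL_2(q)$-module for $J$, $V=E_1\oplus C_V(J)$ and $E_1\cap Y=W_1$. The group $N_J(W_1)$ normalizes $Y$ and induces $K_a$ on it.

Let $O$ be the preimage of $O_p(P/C_P(V))$. It induces on $Y$ a $p$-group normalized by $K_a$ and $Q$. If $g\in O$ moved $W_1$, then $t_at_a^g$ would be an involution in this group. So $O$ normalizes $W_1$, and centralizes it because $K_a$ is irreducible on $W_1$. Hence $O$ centralizes $Y=\gen{W_1^Q}$, and so $V$. Thus Section~\ref{sec:sing} applies to $P$ and $V$.

As $Y^\#$ contains singular and non-singular vectors, $P$ is not transitive on $V^\#$ by Lemma~\ref{lem:wc}(ii). By Proposition~\ref{prop:trans}, $V$ has wreath type with summands of order at most $q^2$. These are normalized by $J$, so $E_1$ is one of them. Since $Q$ is transitive on both sets of summands, we can number them so that $E_i\cap Y=W_i$.

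Let $\widehat J=C_P(E_2+\dots+E_r)$. Take $z\in C_Y(S)^\#$ and let $w\ne0$ be its component in $W_1$. The proper subgroup $C_P(z)$ of $P$ contains $S$, and so normalizes $Y$. Hence $C_{\widehat J}(w)$ normalizes $W_1$. As $\widehat J=C_{\widehat J}(w)J$, the orbit $W_1^{\widehat J}=W_1^J$ is the set of $1$-dimensional $\F_q$-subspaces of $E_1$. The group $N_S(E_1)$ preserves this orbit, and so acts semilinearly on $E_1$.

It follows that the image $J_1$ of $J$ in $P/C_P(V)$ has exactly $r$ conjugates $J_1,\dots,J_r$ under $S$. The preimage $P^*$ of their product is normal in $P=\gen{J,S}$. Since $T$ centralizes each $W_i$, it acts linearly on each $E_i$, and so $T\le P^*$. Conversely $S\cap P^*$ centralizes $Y$. Thus $T=S\cap P^*$.
\end{proof}

We return to multiplicative notation. Let $E$ be a summand of some $V_\gamma$ and $\delta$ a neighbour of $\gamma$. By Lemma~\ref{lem:Vwreath},
\begin{equation}\label{eq:E}
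[E,T_\delta]=[E,g]=C_E(g)=E\cap Y_\delta\quad\text{for all }g\in T_\delta\setminus C_G(E).
\end{equation}

\begin{lemma}\label{lem:d=2}
We have $d=2$.
\end{lemma}

\begin{proof}
Suppose that $d\ge4$. Take a critical pair $(\alpha,\alpha')$ and summands $E\le V_\alpha$, $E'\le V_{\alpha'}$ with $[E,E']\ne1$. By \eqref{eq:E},
$$[E,E']=E\cap Y_{\alpha+1}=[E',T_{\alpha'-1}]\quad\text{and}\quad|E':C_{E'}(E)|=q.$$
Choose a neighbour $\delta$ of $\alpha$ such that $W=E\cap Y_\delta$ differs from $E\cap Y_{\alpha+1}$. Then $[W,E']\ne1$. Put
$$B=\gen{E^g\mid g\in N_{M_\delta}(W)}\le T_\delta.$$
This group is elementary abelian as $d>2$, and $[B,T_\delta]=W$.

By Lemma~\ref{lem:graph}(ii), $B\le T_{\alpha'-3}$ and $V_{\alpha'-2}\le T_\delta$. If $[B,V_{\alpha'-2}]\ne1$, then \eqref{eq:E} gives $W=[B,V_{\alpha'-2}]\le V_{\alpha'-2}$, and $E'$ centralizes $W$. So $[B,V_{\alpha'-2}]=1$, and $B\le T_{\alpha'-1}$ by Lemma~\ref{lem:graph}(i). Hence $[B,E']\le E$.

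Thus $L=\gen{T_\delta,E'}$ normalizes $B$, and $[B,L]\le E$. By Lemma~\ref{lem:Vwreath}, $L$ induces $\SL_2(q)$ on $E$ and $T_\delta\in\Syl_p(L)$. The group $C_L(E)$ induces a $p$-group on $B$, so $[B,C_L(E)]\le[B,T_\delta]=W$. Being $L$-invariant, this commutator is trivial. Coprime action of the central involution of $L/C_L(E)$ now gives $B=E\times C_B(L)$. As $C_B(L)\le\Omega_1(Z(T_\delta))=Y_\delta$, we get $B\le V_\alpha$.

After conjugation this says that $\gen{E_i^{N_M(W_i)}}\le V$ for some $i$. Since $M=N_M(W_i)S$, it follows that $V=\gen{E_i^M}$ is normal in $M$. Then $P\le M^\dagger$ by \eqref{eq:max}, a contradiction.
\end{proof}

\begin{proposition}\label{prop:final}
Hypothesis~\ref{hyp} cannot hold.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:d=2} there is $m\in M$ such that $E=E_1$ and $E'=E_1^m$ do not commute. Both are normal in $T$. By \eqref{eq:E},
$$W_1=[E,E']=W_1^m=Z(EE').$$
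For $j>1$ we have $[E_j,E']\le W_j\cap W_1=1$. So $L=\gen{E'^{P^*}}$ has image $J_1$. The group $C_T(V)$ is normal in $P$, and $[C_T(V),E']\le W_1$. Hence $[C_T(V),L]\le E$.

The central involution of $J_1$ centralizes the image of $T$. By the Frattini Argument it is the image of a $2$-element $t\in N_{LT}(T)$, and $t\in L$. Then $[T,t]\le C_T(V)$, and coprime action gives
$$[T,t]=E\quad\text{and}\quad[T,t^m]=E'.$$

Both $t$ and $t^m$ invert $W_1$ and centralize the other $W_j$. So $h=tt^m$ centralizes $Y$. As $Y\cap Z(Q)\ne1$, $h$ normalizes $Q$, and $[Q,h]\le C_Q(Y)\le T$. Therefore $Q$ normalizes $T\gen h$ and
$$T_0=[T,O^p(T\gen h)].$$
Since $h$ centralizes $T/EE'$, we have $T_0\le EE'$, and so $T_0\cap Y\le W_1$. But $Q$ does not normalize $W_1$, so $T_0\cap Y=1$. As $T_0$ is normal in $T$, this means $T_0=1$.

Now $C_G(T)\le T$ shows that $T\gen h$ is a $p$-subgroup of $C_G(Y)$. So $h\in T$. Then $\gen t$ and $\gen{t^m}$ are Sylow $2$-subgroups of $T\gen t$, and are conjugate under $T$. Hence $E=E'$, a contradiction.
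\end{proof}

\section{Proof of the Theorems}

Proposition~\ref{prop:final} proves Theorem~\ref{thm:2}.

Assume the hypotheses of Theorem~\ref{thm:1}, put $Y=Y_M$ and $T=O_p(M)$, and suppose that $Y$ is not characteristic $p$-tall. Then $Y\le O_p(P)$ for all $P\in\mathcal L_G(S)$, and in particular $Y\le Q$. By Lemma~\ref{lem:large}(ii), the maximal $p$-local subgroups containing $S$ belong to $\mathcal L_G(S)$. One of them is not contained in $M^\dagger$.

If $M\le N_G(Q)$, then $Q\le T$ and $Y\le Z(Q)$. Otherwise $M$ is transitive on the non-trivial elements of $Y$ by Theorem~\ref{thm:2}. In both cases every element of $Y$ is conjugate to an element of $Z(Q)$.

Let $T\le K\le G$ with $R=O_p(K)\ne1$. Then $1\ne C_R(T)\le Z(T)$, and so $R$ meets $Y=\Omega_1(Z(T))$ non-trivially. By Lemma~\ref{lem:large}(ii), $N_G(R)$ has characteristic $p$. As it contains $T$, we obtain
$$Y\le O_p(N_G(R))\cap K\le O_p(K).$$
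So $Y$ is not tall. This contradiction proves Theorem~\ref{thm:1}. \qed

\end{document}
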